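\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=14.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cut}{cut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
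\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Ground states of radial pair potentials: arbitrary limit shapes and Wulff shapes of quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which macroscopic shapes can be formed by identical particles that move freely in $\R^d$, $d\ge2$, and interact through a radial pair potential of finite range. Every uniformly discrete and uniformly connected sequence of $N$-point sets is, up to an arbitrarily small displacement of each point, the sequence of unique ground states of a single smooth potential. Hence every bounded density is a limit shape, and a limit shape need not exist. We also obtain Wulff shapes of quasicrystals without confining the particles to a tiling. For instance, for a piecewise affine potential with finitely many wells in $\R^3$, we compute the ground state energy to surface order and show that all almost minimizers converge to a regular dodecahedron filled with an icosahedral quasicrystal.
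\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A large cluster of particles at zero temperature is expected to be ordered at the microscopic scale and to have a definite shape at the macroscopic one. In the classical theory this shape minimizes, at fixed volume, a surface energy
\begin{equation}\label{eq:per}
P_\phi(E):=\int_{\partial^*E}\phi(\nu_E)\,d\H^{d-1}.
\end{equation}
When $\phi$ is the support function of a convex body $K$, the minimizers are homothetic to $K$, which is called the {\bf Wulff shape}. To understand which shapes are produced by which interactions is a basic part of the crystallization problem, see \cite[Section 1.4]{BL}.

\medskip

Most rigorous results on this question place the particles on a structure given in advance. Del Nin and Petrache \cite{DP} treat attractive interactions on lattices and between adjacent tiles of multigrid quasicrystals, and the shapes they obtain are the zonotopes. For attractive periodic interactions of finite range, Chambolle and Kreutz \cite{ChK} prove that the shape is a polytope. Much less is known when the positions are free. Au Yeung, Friesecke and Schmidt \cite{AFS} obtain the hexagon for the planar sticky potential of \cite{HR} and for soft versions of it. Polycrystalline limits are derived in \cite{FKS} for sticky disks, and by Kreutz and Ziereis \cite{KZ} in every dimension, for rigid cell energies that are assumed to favour a periodic crystal.

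\medskip

In this work the positions are free, there is one species of particles, and the interaction is a radial pair potential of finite range. We first characterize the ground states and the limit shapes that can occur for smooth potentials. We then show that quasicrystals and their polyhedral Wulff shapes arise together from potentials with finitely many wells.

\subsection{Setting and main results for smooth potentials}

Throughout, $d\ge2$. Given a continuous $V:[0,\infty)\to\R$ with compact support and a configuration $X=(x_1,\dots,x_N)$ in $\R^d$, we set
\begin{equation}\label{eq:energy}
\E_V(X):=\sum_{i<j}V(|x_i-x_j|),\qquad \mu_N(X):=\frac1N\sum_{i}\delta_{x_i/N^{1/d}}.
\end{equation}
A {\bf ground state} is a minimizer of $\E_V$ among all configurations of $N$ particles. We say that a finite set $Z\subset\R^d$ is an {\bf $\ell$-cluster} if its points have mutual distances at least $1$, and any two of them are joined by a chain in $Z$ with steps of length at most $\ell$.

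\begin{theorem}[Arbitrary ground states]\label{thm:main}
Let $\ell\ge1$ and $\eps>0$, and for every $N\ge d+3$ let $Z_N$ be an $\ell$-cluster with $N$ points. There exists $V\in C_c^\infty([0,\infty))$ such that, for every $N\ge d+3$, the ground state of $\E_V$ with $N$ particles is unique up to isometries and relabelling, and is obtained from $Z_N$ by moving each point by less than $\eps$.

Moreover $V$ can be taken arbitrarily close in $C^\infty$ to a potential $V_*$ that depends only on $d$, $\ell$ and $\eps$.
\end{theorem}

No relation between the sets $Z_N$ is required. They may be pieces of any crystal, quasicrystal or amorphous solid, cut in any shape. For example, one smooth potential in $\R^3$ has, up to the error $\eps$, round face-centred cubic ground states for even $N$ and ring-shaped icosahedral ones for odd $N$. At the macroscopic scale we obtain the following.

\begin{corollary}[Limit shapes]\label{cor:shapes}
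Let $f\in L^\infty(\R^d)$ satisfy $f\ge0$ and $\int f\le1$. There exists $V\in C_c^\infty([0,\infty))$ whose ground states $X_N$ are unique up to isometries for $N\ge d+3$ and, when suitably placed, satisfy $\mu_N(X_N)\to f\,dx$ vaguely. In particular every measurable set of volume $1$ is a limit shape.

There is also a single such $V$ for which every $f$ with $0\le f\le1$ and $\int f\le1$ is obtained along a subsequence.
\end{corollary}

\begin{remark}[Sharpness]\label{rem:sharp}
Suppose that $V$ has finite range and a strongly repulsive core, in the sense of Lemma \ref{lem:prune}, as all our potentials do. Then the particles of a ground state are uniformly separated. Groups of particles that do not interact can be moved until their distance equals the range. After a change of the unit of length, $V$ therefore has a sequence of ground states that are $\ell$-clusters, and every vague limit of rescaled ground states is a bounded density of mass at most $1$. So the conditions in Theorem \ref{thm:main} and Corollary \ref{cor:shapes} are also necessary. The error $\eps$ cannot be removed, since non-congruent sets may have the same list of distances.
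\end{remark}

The design of a potential with a given ground state is the subject of inverse statistical mechanics, which is mostly numerical \cite{To}. The closest rigorous work that we know is that of Cohn and Kumar \cite{CK}, for one fixed number of particles on a sphere. Non-periodic ground states in the continuum go back to Hamrick and Radin \cite{HaR} on the line and to Radin \cite{Ra86} in the plane. These works do not address the dependence on $N$ or the macroscopic shape.

\medskip

Our starting point is that a generic configuration can be recovered from its unlabelled distances, an idea due to Boutin and Kemper \cite{BK} and developed in \cite{GTT}. The difficulty is that one function on a bounded interval has to serve for infinitely many clusters, whose distances accumulate. We therefore compactify the family of all pointed clusters and use generic displacements that depend continuously on the point of this compact space. The limit configurations are then generic too, and all the estimates we need follow by compactness.

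\subsection{Setting and main result for quasicrystals}

The potentials of Theorem \ref{thm:main} have infinitely many wells, and they select the shape through very small energy differences. In our second theorem there are finitely many wells and the shape is selected by a positive surface tension, as in Wulff's theory.

\medskip

Let $\K$ be a real quadratic field and let $\V$ be the $\K$-span of a basis of $\R^d$. A linear functional on $\R^d$ is {\bf rational} if it maps $\V$ into $\K$. Let $\Gamma\subset O(d)$ be a finite group that preserves $\V$. By a {\bf $\Gamma$-symmetric quasicrystal} we mean a Delone set $Q$ with no nonzero period, which is a finite union of translates of regular cut-and-project sets from one scheme (see \cite[Chapter 7]{BG}), and such that every bounded patch of $\gamma Q$, $\gamma\in\Gamma$, is a translate of a patch of $Q$. Two configurations are {\bf $\eps$-close} in a ball if there is a bijection, moving points by at most $\eps$, between subsets of them that contain all their points in that ball.

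\begin{theorem}[Wulff shapes of free quasicrystals]\label{thm:qc}
Let $K\subset\R^d$ be a $\Gamma$-invariant convex polytope of volume $1$, each facet of which lies in a level set of a nonzero rational functional. There exist a continuous, compactly supported potential $V$ with finitely many affine pieces, a $\Gamma$-symmetric quasicrystal $Q$ of density $1$, and constants $e_0,e_1>0$ such that
\begin{equation}\label{eq:expansion}
\min_{\#X=N}\E_V(X)=-e_0N+e_1N^{\frac{d-1}d}+o\big(N^{\frac{d-1}d}\big).
\end{equation}
Let $X_N$ be any configurations of $N$ particles whose energy exceeds the minimum by $o(N^{\frac{d-1}d})$. After applying suitable isometries to them:
\begin{itemize}
\item[$(i)$] $\mu_N(X_N)$ converges weakly to $\1_K\,dx$;
\item[$(ii)$] for all $r,\eps>0$ and all but $o(N)$ particles $x\in X_N$, the configuration $X_N$ is $\eps$-close in $B_r(x)$ to a translate of $Q$.
\end{itemize}
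\end{theorem}

\begin{example}
With $\K=\mathbb Q(\sqrt5)$, $\V=\K^3$ and $\Gamma$ the icosahedral group, $K$ can be the regular dodecahedron, the regular icosahedron or the rhombic triacontahedron. In the plane, taking for $\V$ a cyclotomic field, we obtain the regular polygons with $5$, $8$, $10$ and $12$ sides.
\end{example}

The dodecahedron is observed in real quasicrystals but is not a zonotope. On a fixed tiling it was obtained formally in \cite{IS} from interactions of both signs, and the passage to the limit for such interactions is left open in \cite{DP}. Theorem \ref{thm:qc} derives this shape in a different model, in which the tiling is not assumed. Icosahedral order has been found in simulations of radial potentials \cite{EDPG}, although its stability there is in question \cite{DDN}.

\medskip

For the proof we encode a tiling with matching rules in a potential, in the spirit of \cite{Ra86}. The main step is then a sharp isoperimetric inequality for assemblies of tiles which may be bent, cracked or rotated with respect to each other (Proposition \ref{prop:iso}).

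\subsection{Structure of the paper}

Section \ref{sec:generic} contains three lemmas used in both proofs. Theorem \ref{thm:main} and Corollary \ref{cor:shapes} are proved in Section \ref{sec:smooth}. In Section \ref{sec:tiling} we construct the quasiperiodic tilings and prove that they are enforced by local rules. Section \ref{sec:qc} contains the proof of Theorem \ref{thm:qc}. In Section \ref{sec:final} we discuss the limits of the method and some open directions.

\section{Generic distances}\label{sec:generic}

Let $F\subset\R$ be a countable field. A family of points $(p_a)_{a\in I}$ in $\R^d$ is {\bf generic} over $F$ if all their coordinates form an algebraically independent family over $F$. A polynomial relation among such points, with coefficients in $F$, is then an identity between polynomials. In particular we may differentiate it and compare coefficients.

\begin{lemma}\label{lem:cantor}
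Let $I$ be a compact, totally disconnected metric space and let $\eta>0$. There is a continuous map $a\mapsto p_a$ from $I$ to $B_\eta(0)$ whose values form a generic family.
\end{lemma}

\begin{proof}
Mycielski's theorem \cite{My} states that, given countably many meagre relations on an interval, there is a Cantor set in it of which no tuple of distinct points satisfies any of the relations. We apply it to the zero sets of the nonzero polynomials over $F$, on the interval $(0,\eta/\sqrt d)$. It remains to embed $I\times\{1,\dots,d\}$ in the resulting Cantor set.
\end{proof}

\begin{lemma}[Recognition of cliques]\label{lem:clique}
Let $(p_a)_{a\in I}$ be generic and let $G$ be a simple graph on $I$. For each edge $ab$ fix $t_{ab}=-t_{ba}\in F^d$ and define its length as $r_{ab}:=|t_{ab}+p_b-p_a|$. Then distinct edges have distinct lengths. If $x_1,\dots,x_m\in\R^d$, $m\ge d+3$, and all the distances $|x_i-x_j|$, $i\ne j$, are lengths of edges, then there are unique pairwise adjacent $a_1,\dots,a_m\in I$ with $|x_i-x_j|=r_{a_ia_j}$.
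\end{lemma}

\begin{proof}
The polynomial $r_{ab}^2$ depends exactly on $p_a$ and $p_b$, which gives the first claim. Let $e(ij)$ be the edge of length $|x_i-x_j|$.

\medskip
{\bf Step 1.} {\it The pairs among any $d+2$ of the points are mapped bijectively onto the edges of a complete graph with $d+2$ vertices.}
The Cayley--Menger determinant of these points vanishes. We regard it as a polynomial in the squared lengths, with one variable for each distinct edge $e(ij)$. This polynomial is nonzero, because its value when all the variables equal $1$ is a nonzero multiple of the squared volume of a regular $(d+1)$-simplex. So we may choose a nonzero polynomial $\Phi$ over $F$, of minimal degree, that vanishes at these squared lengths. Let $G'$ be the graph formed by the edges whose variables occur in $\Phi$. For a vertex $a$ of $G'$, differentiating with respect to $p_a$ gives
\[
\sum_{b:\ ab\in G'}\partial_{ab}\Phi\cdot(t_{ab}+p_b-p_a)=0.
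\]
The coefficients $\partial_{ab}\Phi$, evaluated at the squared lengths, are nonzero by minimality. Any $d$ or fewer of the vectors are linearly independent by genericity. Hence every vertex of $G'$ has degree at least $d+1$. Since $G'$ has at most $\binom{d+2}2$ edges, it is the complete graph on $d+2$ vertices.

\medskip
{\bf Step 2.} {\it Conclusion.}
Any two pairs lie in a set of $d+2$ points, so $e$ is injective. Since $m\ge d+3$, every triple of points is the intersection of the sets of $d+2$ points that contain it. Its three edges therefore form an intersection of complete graphs, that is, a triangle. It follows that for fixed $i$ the $m-1\ge4$ edges $e(ij)$ meet pairwise, and so have a unique common vertex $a_i$. We have $a_i\ne a_j$ for $i\ne j$, since the three sides of a triangle have no common vertex. Thus $e(ij)=a_ia_j$.
\end{proof}

The next lemma is a version of the usual argument for the separation of particles.

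\begin{lemma}[Removal of repelled particles]\label{lem:prune}
Suppose that $V\ge-B$, that $V=0$ on $[R,\infty)$, and that a closed ball of radius $R$ is covered by $C_0$ sets of diameter at most $r_0$. Let $J\supset[0,r_0]$ be a set on which $V\ge2C_0B+1$. If some distance in $X$ belongs to $J$, then the removal of a suitable particle lowers $\E_V$ by at least $1$.
\end{lemma}

\begin{proof}
Choose a particle $x$ with the largest number $b\ge1$ of partners at a distance in $J$. A set of diameter at most $r_0$ contains at most $b+1\le2b$ particles. The interaction of $x$ with the others is thus at least $(2C_0B+1)b-2bC_0B\ge1$.
\end{proof}

\section{Smooth case}\label{sec:smooth}

In this section we prove Theorem \ref{thm:main}. We construct a potential $V_*$ for which a slightly displaced copy of every lattice cluster is a ground state. We then break the ties by a small perturbation.

\subsection{Reduction to lattice clusters}

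We round the points of $Z_N$ to the lattice $h\Z^d$, with $h$ small in terms of $d$ and $\eps$, and dilate by $1/h$. After enlarging $\ell$, it is enough to prove the theorem for $\ell$-clusters contained in $\Z^d$ and for $\eps=1/10$. Let $\S$ contain one translate of each such cluster with at least $d+3$ points. It has finitely many elements of each cardinality.

\begin{lemma}[Regular weights]\label{lem:weights}
There are $R_0$ and a finite set $\mathcal W\subset[0,\frac1{d+1})$ with the following property. Every $S\in\S$ carries a symmetric function $w_S:S\times S\to\mathcal W$, vanishing when $x=y$ or $|x-y|>R_0$, such that $\sum_yw_S(x,y)=1$ for all $x\in S$ and the pairs of positive weight form a connected graph on $S$.
\end{lemma}

\begin{proof}
Take a rooted spanning tree of $S$ with edges of length at most $\ell$. Its degrees are bounded by some $\Delta=\Delta(d,\ell)$. We repeatedly cut off a minimal full subtree with at least $d+3$ vertices, and we attach the last remainder to an adjacent piece. This divides $S$ into subtrees with between $d+3$ and $(\Delta+1)(d+3)$ vertices.

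Give a small weight $t>0$ to each edge of the tree that joins two pieces, and let $1-c_x$ be the total weight of such edges at $x$. For $x\ne y$ in a piece $S'$ with $s$ vertices set
\[
w_S(x,y):=\frac1{s-2}\Big(c_x+c_y-\frac1{s-1}\sum_{u\in S'}c_u\Big).
\]
The sum of these weights over $y$ is $c_x$. As $t\to0$ they tend to $\frac1{s-1}\le\frac1{d+2}$, uniformly in $S$. So one small value of $t$ works for all $S$, and only finitely many weights occur.
\end{proof}

\subsection{The space of labels}

Set $R:=4R_0+4$ and $L:=R+2$, and fix an integer $q>3L$. We describe $S\in\S$ by a function $\omega_S$ from $\Z^d$ to a finite alphabet. Outside $S$ its value is $0$. At $x\in S$ it records the {\bf colour} $x\bmod q\Z^d$ and the weights $w_S(x,x+z)$, $|z|\le R_0$, which are taken to be zero if $x+z\notin S$. With $\tau_x\omega:=\omega(x+\cdot)$, we define the space of {\bf labels}
\[
A:=\overline{\{\tau_x\omega_S:\ S\in\S,\ x\in S\}},
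\]
where the closure is taken in the product topology. It is compact, metrizable and totally disconnected.

Local properties pass to the closure. Thus, if $a\in A$ and $z\in\supp a$, then $\tau_za\in A$ and its colour at the origin is that of $a$ plus $z$. The weights $w_a(z)$ that $a$ records at the origin satisfy
\begin{equation}\label{eq:wa}
\sum_zw_a(z)=1,\qquad w_a(z)>0\ \Longrightarrow\ z\in\supp a\ \text{ and }\ w_{\tau_za}(-z)=w_a(z).
\end{equation}
The pairs of positive weight define a graph on $\supp a$, and we denote by $C(a)$ the component of the origin. We claim that
\begin{equation}\label{eq:isolated}
\text{if $C(a)$ is finite, then $a$ is isolated in $A$ and has the form $\tau_x\omega_S$.}
\end{equation}
Indeed, by connectedness, any $\tau_x\omega_S$ that agrees with $a$ on $C(a)$ has support $C(a)$. So a neighbourhood of $a$ contains only one point of the dense set that defines $A$.

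\medskip

We join $a$ to $\tau_za$, with $t_{a,\tau_za}:=z$, whenever $z\in\supp a$ and $0<|z|\le L$. Because of the colours this is a simple graph, the vectors $t_{ab}$ are well defined, and their sum around any triangle is zero. By Lemma \ref{lem:cantor} we choose continuous displacements $p_a\in B_{1/10}(0)$, generic over $\mathbb Q$, and we set
\[
P(a,z):=z+p_{\tau_za},\qquad X_S:=\{x+p_{\tau_x\omega_S}:\ x\in S\}.
\]
Let $D\subset[4/5,\infty)$ be the set of the lengths of the edges. It is compact, being a continuous image of the compact set of the pairs $(a,z)$ above. Lemma \ref{lem:clique} gives the following.

\begin{lemma}\label{lem:chart}
Let $x_0,\dots,x_m$, $m\ge d+2$, have all their mutual distances in $D$. There are $a\in A$, distinct $z_0=0,z_1,\dots,z_m\in\supp a$ with $|z_i|\le L$, and an isometry $h$, such that $x_i=hP(a,z_i)$. The label $\tau_{z_i}a$ of each point is determined by the distances.
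\end{lemma}

\begin{proof}
Take the vertices $a_i$ from Lemma \ref{lem:clique} and put $a=a_0$, $z_i=t_{a_0a_i}$. Then $t_{a_ia_j}=z_j-z_i$, so the points $P(a,z_i)$ have the same distances as the points $x_i$.
\end{proof}

\subsection{A potential with all clusters as ground states}

For $j\in\mathcal W\cup\{0\}$, the lengths of the edges $(a,\tau_za)$ with $w_a(z)=j$ form a compact set, and these finitely many sets are disjoint. We can therefore choose a smooth function $\bar w:[0,\infty)\to[0,1]$, supported in $(1/2,R_0+1)$, which equals $j$ on a neighbourhood of the $j$-th set.

\begin{lemma}\label{lem:local}
There is $\eta\in(0,1/4)$ such that, if $x_0,\dots,x_m\in B_{R_0+1}(x_0)$ have all their mutual distances within $\eta$ of $D$, then $\sum_{i\ge1}\bar w(|x_i-x_0|)\le1$.
\end{lemma}

\begin{proof}
The points are $1/2$-separated, so $m$ is bounded. Since $\bar w$ is locally constant near $D$, by compactness it suffices to consider points whose distances all lie in $D$. If $m\le d+1$ the sum is less than $1$, because each weight is less than $\frac1{d+1}$. Otherwise, by Lemma \ref{lem:chart}, it equals $\sum_iw_a(z_i)\le1$.
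\end{proof}

Let $J:=\{r\le R:\dist(r,D)\ge\eta\}$, a compact set that contains $[0,1/2]$. Take a smooth $g\ge0$, constant near $0$, whose zero set is exactly $D\cup[R+1,\infty)$, and define
\[
V_*:=g-\bar w,\qquad \F_*(X):=\E_{V_*}(X)+\tfrac12\#X.
\]
Multiplying $g$ by a large constant, we may assume that Lemma \ref{lem:prune} applies to $V_*$ and $J$, with $B=1$ and range $R+1$.

\begin{proposition}\label{prop:zero}
We have $\F_*\ge0$, and $\F_*(X_S)=0$ for all $S\in\S$. If $\F_*(X)=0$, then $X$ is a disjoint union of congruent copies of sets $X_S$.
\end{proposition}

\begin{proof}
Every distance in $X_S$ lies in $D$ or exceeds $R+1$, so $\F_*(X_S)=0$ by \eqref{eq:wa}. If $X$ has no distance in $J$, then
\[
2\F_*(X)=\sum_{x\in X}\Big(1-\sum_{y\ne x}\bar w(|x-y|)\Big)+\sum_{x\in X}\sum_{y\ne x}g(|x-y|),
\]
and each term is nonnegative by Lemma \ref{lem:local}. Any other configuration is reduced to this case by Lemma \ref{lem:prune}, and each removal lowers $\F_*$ by at least $1$. Thus $\F_*\ge0$.

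Suppose that $\F_*(X)=0$. Then all the distances in $X$ up to $R$ lie in $D$, and each particle has total weight $1$. Call $y$ a neighbour of $x$ if $\bar w(|x-y|)>0$. Each $x$ has at least $d+2$ neighbours, so Lemma \ref{lem:chart} applies to $X\cap B_{2R_0+2}(x)$ with $x_0=x$. It gives a label $a(x)$ and an isometry $h_x$. As the total weight is $1$, the neighbours of $x$ are all the points $h_xP(a(x),z)$ with $w_{a(x)}(z)>0$.

Let $y=h_xP(a(x),z)$ be one of them. The set formed by $x$ and its neighbours lies in $B_{2R_0+2}(y)$, so it is described both from $x$ and from $y$. It has at least $d+3$ points, and therefore each point has the same label in the two descriptions. In particular $a(y)=\tau_za(x)$. By the colours, the point indexed by $z'$ from $x$ is indexed by $z'-z$ from $y$. Hence $h_x$ and $h_y(\cdot-z)$ agree on these points, which span $\R^d$ affinely by genericity. It follows that $h_y(\cdot-z)=h_x$.

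By induction, the component of $x$ for the neighbour relation is $\{h_xP(a(x),z):z\in C(a(x))\}$. It is finite, so by \eqref{eq:isolated} it is a copy of some $X_S$.
\end{proof}

\subsection{Selection of the prescribed clusters}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $S\in\S$ choose a pair of positive weight in $X_S$ and let $r_S$ be its distance. The labels $\tau_x\omega_S$ are distinct for distinct pairs $(S,x)$. So $r_S$ occurs exactly once in $X_S$ and in no other $X_{S'}$. The two labels of the pair are isolated in $A$, so $r_S$ is isolated in $D$. Let $u_S\ge0$ be a smooth function supported in $(1/2,R)$, equal to $1$ on an open interval $I_S\ni r_S$, and vanishing on $D\setminus\{r_S\}$.

Let $\kappa_N$ be the infimum of $\F_*$ over the $N$-particle configurations with no distance in $\bigcup_{\#S\le N}I_S$. Any empty slab of width greater than $R+1$ can be shrunk to that width without changing the energy or the constraint. The infimum can thus be taken over a compact set, and $\kappa_N>0$ by Proposition \ref{prop:zero}.

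Choose a decreasing sequence $0<\eps_N<\kappa_N$. For $S\in\S$ with $N$ points, put $c_S:=\eps_N$ if $S$ is a translate of $Z_N$, and $c_S:=2\eps_N$ otherwise. Define
\[
U:=\sum_{S\in\S}c_Su_S\ge0,\qquad V:=V_*+U.
\]
If the $\eps_N$ are small enough, the series converges in $C^\infty$ and its sum is as small as we wish.

For the translate $S\in\S$ of $Z_N$ we have $\F_*(X_S)+\E_U(X_S)=\eps_N$. Let $X$ be any $N$-particle configuration with $\F_*(X)+\E_U(X)\le\eps_N$. Then $\F_*(X)<\kappa_N$, so $X$ has a distance in some $I_{S'}$ with $\#S'\le N$. This gives $\E_U(X)\ge c_{S'}\ge\eps_N$, and hence $\F_*(X)=0$. By Proposition \ref{prop:zero}, $X$ is a disjoint union of copies of $X_{S_1},\dots,X_{S_j}$, and $\sum_ic_{S_i}\le\E_U(X)\le\eps_N$. Every term is at least $\eps_N$, so $j=1$ and $S_1=S$.
\end{proof}

\subsection{Limit shapes}

\begin{proof}[Proof of Corollary \ref{cor:shapes}]
By a dilation we may assume that $f\le1$. A bounded displacement of the points does not affect the limit of $\mu_N$. It is therefore enough to find $1$-clusters $Z_N\subset\Z^d$ with $N$ points such that $\mu_N(Z_N)\to f\,dx$.

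Fix $j$ and divide $[-j,j]^d$ into cubes $C$ of side $1/j$. For large $N$, choose in each $N^{1/d}C$ a connected set of $\lfloor(1-\frac1j)N\int_Cf\rfloor$ lattice points. Join these sets by lattice paths, which takes $O_j(N^{1/d})=o(N)$ points. Put the remaining points on a straight lattice ray that leaves the set. The ray contributes $o(1)$ to the measure of each compact set, because $d\ge2$. Letting $j\to\infty$ slowly with $N$ proves the first claim.

The densities with $0\le f\le1$ and $\int f\le1$ form a compact metrizable space for the vague topology. Take a sequence $(f_i)$ whose limit points fill this space, and increasing integers $N_i$ such that $\mu_{N_i}(Z_{N_i})$ can be made $1/i$-close to $f_i$. Choosing the other $Z_N$ arbitrarily gives the second claim.
\end{proof}

\section{Quasiperiodic tilings with local rules}\label{sec:tiling}

We now turn to Theorem \ref{thm:qc}. We need a tiling that contains whole hyperplanes parallel to the facets of $K$ and is determined by its patches of a fixed size. We use quasiperiodic multigrids, which generalize the Ammann planes of \cite{SS}. Local rules for such structures go back to Levitov \cite{Le} and Katz \cite{Ka}, and we give a direct proof of the version we need.

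\subsection{Construction of the multigrid}

Let $\O$ be the ring of integers of $\K$ and let $s\mapsto s'$ be the conjugation. We extend it coordinatewise, in the basis that defines $\V$, to points of $\V$, rational functionals and elements of $\Gamma$. Thus $n(x)'=n'(x')$.

Let $\N_0$ be a finite set of nonzero rational functionals, invariant under $\Gamma$ and under $n\mapsto-n$, such that each facet of $K$ lies in a level set of one of them. It spans the dual space. Fix $\lambda\in\K\setminus\mathbb Q$ and put
\[
\N_1:=\N_0\cup\lambda\N_0,\qquad \N:=\N_1\cup\{n_1+n_2:\ n_1,n_2\in\N_1\text{ linearly independent}\}.
\]
For $c\in\R$ let $\Lambda(c):=\{s\in\O:c<s'<c+1\}$. The pairs $(s,s')$ form a lattice in $\R^2$ with dense projections. Hence $\Lambda(c)$ is uniformly discrete, and its gaps are at most some $\ell_1\ge1$ independent of $c$. We call $w\in\R^d$ {\bf regular} if $n'(w)\notin\O$ for all $n\in\N$. For such $w$ we define the multigrid $\A(w)$ as the family of the hyperplanes
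\[
\{x:\ n(x)=s\},\qquad n\in\N,\quad s\in\Lambda(n'(w)),
\]
each marked with its functional $n$. The group $\Gamma$ acts on the marks by $n\mapsto n\circ\gamma^{-1}$. We fix a regular $w_0$ and write $\A:=\A(w_0)$.

\begin{lemma}\label{lem:grid}
The multigrids $\A(w)$ and their images under $\Gamma$ all have the same bounded patches up to translation. The multigrid $\A$ has no nonzero period, and its cells have bounded diameter. For each $r$ there are finitely many patches of radius $r$ centred at vertices of $\A$. The vertices with a given patch form a finite union of translates of regular cut-and-project sets from one scheme, and so have a uniform density.
\end{lemma}

\begin{proof}
Let $\M:=\{t\in\R^d:n(t)\in\O\text{ for all }n\in\N\}\subset\V$. The pairs $(t,t')$, $t\in\M$, form a lattice in $\R^{2d}$ with dense projections. We have $\A(w)+t=\A(w+t')$ for $t\in\M$, and $\gamma\A(w)=\A(\gamma'w)$. At regular points the restriction of $\A(w)$ to a ball is locally constant in $w$. This proves the first claim.

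A nonzero period of $\A$ would give a nonzero period $s\in\O$ of some $\Lambda(c)$. This is impossible, since $s'\ne0$ and the conjugates of the elements of $\Lambda(c)$ are bounded. The cells have bounded diameter because the gaps are bounded.

There is an integer $q$ such that every vertex $x$ lies in $q^{-1}\M$, and $x'$ stays in a bounded set. The multigrid $\A-x$ contains the hyperplane $\{n=z\}$ with mark $n$ if and only if
\[
z+n(x)\in\O\qquad\text{and}\qquad0<z'+n'(x'-w_0)<1.
\]
Here $z\in q^{-1}\O$ and $z'$ is bounded, so only finitely many pairs $(n,z)$ matter in a given ball. Prescribing a patch thus amounts to requiring that $x$ lie in certain cosets of $\M$ and that $x'$ lie in a bounded polyhedral set depending on the coset. For the uniform density of such sets see \cite[Chapter 7]{BG}.
\end{proof}

\subsection{Local rules}

\begin{proposition}\label{prop:rules}
There is $r_*$ such that a family of marked hyperplanes which agrees with a translate of $\A$ on each ball of radius $r_*$ agrees with a translate of $\A$ on each ball.
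\end{proposition}

\begin{proof}
Write the hyperplanes of the family as $\{n=s\}$, $s\in S_n$. On $B_{r_*}(x)$ the family equals $\A(w(x))+t(x)$, with $w(x)$ regular. If $r_*$ is large, two such balls with centres at distance at most $1$ share a hyperplane of each mark. Hence $t(x)-t(0)\in\M$ for all $x$. After translating the family and changing $w(x)$, we may assume that $t\equiv0$. For $r_*$ large, $S_n$ then agrees with $\Lambda(n'(w(x)))$ on $[n(x)-2\ell_1,n(x)+2\ell_1]$, for all $n$ and $x$.

\medskip
{\bf Step 1.} {\it A sign determined by the family.}
Let $s\in\O$ and $c\notin\O$. Then $s'<c$ if and only if some $z\in\Lambda(c)$ satisfies $|z-s|\le\ell_1$ and $z'\ge s'+1$. Indeed, $z=s+1$ works if $c-1<s'<c$, any nearby $z\in\Lambda(c)$ works if $s'<c-1$, and none works if $s'>c$. Consequently
\[
\sg_n(s):=\sign\big(s'-n'(w(x))\big)
\]
is the same for all $x$ with $|n(x)-s|\le1$, and $S_n=\{s\in\O:\sg_n(s)=1,\ \sg_n(s-1)=-1\}$.

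Let $n_1,\dots,n_j\in\N$ be linearly independent, let $n=\sum\lambda_in_i\in\N$ with $\lambda_i\in\K\setminus\{0\}$, and let $s_i\in\O$ with $s:=\sum\lambda_is_i\in\O$. Computing the signs at a point $x$ with $n_i(x)=s_i$ for all $i$, we find that
\begin{equation}\label{eq:signs}
\text{if all the numbers $\lambda_i'\sg_{n_i}(s_i)$ have the same sign, then this sign is $\sg_n(s)$.}
\end{equation}

{\bf Step 2.} {\it The function $w(x)$ is bounded.}
For $u\in\R$ let $f_n(u)$ be the conjugate of the largest element of $S_n\cap(-\infty,u]$. Then $|f_n(n(x))-n'(w(x))|\le1$ for all $x$. For independent $n_1,n_2\in\N_1$ this gives
\[
|f_{n_1+n_2}(u+v)-f_{n_1}(u)-f_{n_2}(v)|\le3\qquad\text{for all }u,v\in\R.
\]
So the three functions differ by bounded amounts and are additive up to a bounded error. By Hyers' theorem \cite{Hy} they are at bounded distance from an additive function, which is linear because they are locally bounded. Since $d\ge2$, its slope $\kappa$ is the same for all $n\in\N$. For $n\in\N_0$ we also have $|f_{\lambda n}(\lambda u)-\lambda'f_n(u)|\le1+|\lambda'|$. Thus $\kappa\lambda=\kappa\lambda'$ and $\kappa=0$. All the $f_n$ are bounded, and so is $w(x)$.

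\medskip
{\bf Step 3.} {\it Each sign is given by a threshold.}
The number
\[
\omega_n:=\sup\{s':\sg_n(s)=-1\}-\inf\{s':\sg_n(s)=1\}
\]
is finite by Step 2, and nonnegative since $\O$ is dense in $\R$. By \eqref{eq:signs} we have $\omega_{-n}=\omega_n$ and, for independent $n_1,n_2\in\N_1$,
\[
\omega_{n_1+n_2}\ge\omega_{n_1}+\omega_{n_2},\qquad \omega_{n_1}\ge\omega_{n_1+n_2}+\omega_{-n_2}.
\]
Hence $\omega_n=0$ on $\N_1$, and then on $\N$. So there is $c_n$ such that $\sg_n(s)=\sign(s'-c_n)$ whenever $s'\ne c_n$.

Choose a basis $n_1,\dots,n_d$ in $\N$ and define $w$ by $n_i'(w)=c_{n_i}$. Given $n=\sum\lambda_in_i\in\N$, take an integer $q\ge1$ with $q\lambda_i\in\O$. Apply \eqref{eq:signs} to $s_i\in q\O$ such that $s_i'$ tends to $c_{n_i}$ from the side that makes $\lambda_i'(s_i'-c_{n_i})$ positive. This gives $c_n\le n'(w)$. The other side gives the opposite inequality, so $c_n=n'(w)$.

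\medskip
{\bf Step 4.} {\it Conclusion.}
Consider the finitely many pairs $(n,s)$, $s\in\O$, with $s'=n'(w)$. Conjugating a $\K$-linear relation among these $n$ and evaluating at $w$ shows that the numbers $s$ satisfy the same relation. Hence the hyperplanes $\{n=s\}$ have a common point $x_0$ (take $x_0=0$ if there are none). Put $w_\alpha:=w+\alpha(w(x_0)-w)$, which is regular for all but countably many $\alpha$. For the above pairs, $s'-n'(w_\alpha)$ has sign $\sg_n(s)$ for all $\alpha>0$. For any finite set of other pairs the same holds when $\alpha$ is small. Therefore, on any given ball, the family agrees with $\A(w_\alpha)$ for small regular choices of $\alpha>0$. We conclude by Lemma \ref{lem:grid}.
\end{proof}

\section{Quasicrystal case}\label{sec:qc}

In this section we prove Theorem \ref{thm:qc}. We write $\theta:=\frac{d-1}d$. We place the centroid of $K$ at the origin, so that its support function $\phi$ is $\Gamma$-invariant and positive on the unit sphere. We will use Wulff's inequality $P_\phi(E)\ge d|E|^\theta$ and its stability \cite{FMP}: if $P_\phi(E_j)/|E_j|^\theta\to d$, then $|E_j\,\triangle\,(t_j+|E_j|^{1/d}K)|=o(|E_j|)$ for suitable $t_j$.

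\subsection{Assemblies of tiles}

Our {\bf tiles} are the simplices of the barycentric subdivision of the cells of $\A$. We dilate $\A$ so that their barycentres $c_T$ are at mutual distance at least $10$. Let $\rho$ be the uniform density of these points, let $\ell_0\ge10$ bound the diameters of the cells, and set $L:=2r_*+6\ell_0$, with $r_*$ dilated accordingly.

The {\bf type} $a_T$ of a tile $T$ is the class, under the group $\mathbb G:=\R^d\rtimes\Gamma$, of the pair formed by $T$ and the restriction of $\A$ to the open ball $B_{L/2}(c_T)$. The set $A$ of types is finite. For each $a\in A$ we fix a representative $(T_a,\Pi_a)$ centred at the origin. Its stabilizer is trivial, because the vertices of $T_a$ are the barycentres of faces of different dimensions. Thus each tile $T$ determines a unique $h_T\in\mathbb G$ that carries the representative of $a_T$ to it. We define the finite set
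\[
\B:=\{(a_T,a_{T'},h_T^{-1}h_{T'}):\ T\ne T',\ |c_T-c_{T'}|\le L+5\}.
\]

An {\bf assembly} $Y$ is a family of pairs $(a_x,h_x)$, $x\in Y$, where $a_x\in A$ and $h_x$ is any isometry of $\R^d$. We write $T_x:=h_xT_{a_x}$ and $c_x:=h_x(0)$, and we denote by $R_x$ the linear part of $h_x$. Two distinct elements are {\bf close} if $|c_x-c_y|\le L$. Their {\bf misfit} is then
\[
\delta_{xy}:=\min\big\{\|h_x^{-1}h_y-g\|+\|h_y^{-1}h_x-g^{-1}\|:\ (a_x,a_y,g)\in\B\big\},
\]
where $\|\cdot\|$ is a norm on affine maps and $\min\emptyset=+\infty$. The assembly is {\bf admissible} if all the misfits are at most a small constant $\delta_0$. In that case the centres are $9$-separated and the minimizing $g$ is unique.

We say that $x$ and $y$ are {\bf bonded} if $T_{a_x}$ and $gT_{a_y}$ share a facet. The patch $\Pi_a$ determines the tile across each facet of $T_a$, so each facet takes part in at most one bond. The facets in no bond are called {\bf free}. Let $\sigma_x$ be the sum of $\phi(\nu_f)\H^{d-1}(f)$ over the free facets $f$ of $T_{a_x}$, with $\nu_f$ the outer normal in the reference position. For a finite admissible $Y$ and $M\ge1$ we set
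\begin{equation}\label{eq:FM}
\F_M(Y):=\sum_x\sigma_x+M\Delta(Y),\qquad \Delta(Y):=\sum_{\{x,y\}\text{ close}}\delta_{xy},\qquad |Y|:=\sum_x|T_x|.
\end{equation}
Put $\alpha(a):=P_\phi(T_a)$. Put $\beta(a,b,g):=(\phi(\nu_f)+\phi(-\nu_f))\H^{d-1}(f)$ if $T_a$ and $gT_b$ share a facet $f$, and $\beta(a,b,g):=0$ otherwise. Writing $\beta_{xy}$ for the value at the triple that realizes $\delta_{xy}$, we have
\begin{equation}\label{eq:ab}
\sum_x\sigma_x=\sum_x\alpha(a_x)-\sum_{\{x,y\}\text{ close}}\beta_{xy}.
\end{equation}

\subsection{The potential}

Let $k:=3d+4$ and let $F$ be the field generated by the coefficients of the isometries in $\B$. Choose points $p_{a,i}\in B_{1/2}(0)$, for $a\in A$ and $1\le i\le k$, generic over $F$. The set $p_a:=\{p_{a,i}\}_i$ is the {\bf molecule} of type $a$. We define
\begin{gather*}
Q:=\bigcup_Th_Tp_{a_T},\qquad D:=D_0\cup D_1,\\
D_0:=\{|p_{a,i}-p_{a,j}|:\ a\in A,\ i\ne j\},\qquad D_1:=\{|p_{a,i}-gp_{b,j}|:\ (a,b,g)\in\B,\ i,j\le k\}.
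\end{gather*}
Then $D_0\subset(0,1)$ and $D_1\subset(9,\infty)$. The molecules in $Q$ determine the types and the maps $h_T$, and hence $\A$. By Lemma \ref{lem:grid}, $Q$ is a $\Gamma$-symmetric quasicrystal of density $k\rho$.

By Lemma \ref{lem:clique}, applied to the disjoint union of the complete graphs on the molecules, any set of at least $d+3$ points with all its distances in $D_0$ is congruent to a subset of a molecule. For pairs of molecules we need the following.

\begin{lemma}\label{lem:pair}
If $h$ is an isometry and all the distances between $p_a$ and $hp_b$ lie in $D_1$, then $(a,b,h)\in\B$.
\end{lemma}

\begin{proof}
Fix $j$ and let $y_j:=hp_{b,j}$. For each $i$, the number $|y_j-p_{a,i}|^2$ equals a polynomial $q_i$ from the list $|p_{c,l}-gp_{c',l'}|^2$, $(c,c',g)\in\B$. The first $d+1$ of these equations express $y_j$ as a rational function, over $F$, of at most $3(d+1)<k$ of the generic points. Choose $i$ such that $p_{a,i}$ is not among them. In the identity $|p_{a,i}-y_j|^2=q_i$ the right-hand side must involve $p_{a,i}$. Comparing the terms that are linear in $p_{a,i}$, we get two cases. If $q_i$ involves no other point, then $y_j\in F^d$. Otherwise $y_j=g_jp_{c_j,l_j}$, with $(a,c_j,g_j)\in\B$.

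For $j\ne m$ we have the identity $|y_j-y_m|^2=|p_{b,j}-p_{b,m}|^2$. Hence the first case does not occur, and $\{(c_j,l_j),(c_m,l_m)\}=\{(b,j),(b,m)\}$. As $k\ge3$, this gives $(c_j,l_j)=(b,j)$. The identity now says that $|g_ju-g_mv|=|u-v|$ for all $u,v$, so $g_j=g_m$. Thus $h=g_1$ on $p_b$, which spans $\R^d$ affinely.
\end{proof}

Let $r_0:=\frac12\min D$, and let $C_0$ be as in Lemma \ref{lem:prune} for the radius $L+3$. Let $\bar b$ bound $\alpha$ and $\beta$, and put
\[
B:=2(C_0\bar b+1),\qquad H:=2C_0B+1,\qquad e_0:=\tfrac12B(k-1).
\]
We define the depths $v:D\to[-B,0]$ by
\[
v(|p_{a,i}-p_{a,j}|):=-B+\frac{2\alpha(a)}{k(k-1)},\qquad v(|p_{a,i}-gp_{b,j}|):=-\frac{\beta(a,b,g)}{k(k-1)}\qquad(i\ne j),
\]
and $v(|p_{a,i}-gp_{b,i}|):=0$. This is consistent: for $i\ne j$, by genericity, the distance determines the two points and the isometry, up to exchanging the points and inverting $g$. Let $\chi$ be equal to $1$ on $[0,L+2]$, to $0$ on $[L+3,\infty)$, and affine in between. For a large slope $M'$ we set
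\begin{equation}\label{eq:V}
V(r):=\min\Big\{H\chi(r),\ \min_{s\in D}\big(v(s)+M'|r-s|\big)\Big\},\qquad \F(X):=\E_V(X)+e_0\#X.
\end{equation}
The wells have half-width at most $\eta:=(H+B)/M'$. For $M'$ large they are disjoint, $V=v$ on $D$, $V=H$ on $[0,r_0]$, $V\ge0$ on $[L-2,\infty)$ and $V=0$ on $[L+3,\infty)$.

\begin{proposition}[From particles to tiles]\label{prop:sim}
Given $M$, the following holds if $M'$ is large enough.
\begin{itemize}
\item[$(i)$] If $E$ is a finite union of tiles of $\A$ and $X=\bigcup_{T\subset E}h_Tp_{a_T}$, then $\F(X)=P_\phi(E)$.
\item[$(ii)$] For every configuration $X$ of $N$ particles there are an admissible assembly $Y$ and disjoint groups of $k$ particles, one for each $x\in Y$, obtained from $h_xp_{a_x}$ by moving each point by at most $\eps_x\le1/2$, such that
\begin{equation}\label{eq:sim}
\F(X)\ge(N-k\#Y)+\F_M(Y)+\sum_x\eps_x.
\end{equation}
\end{itemize}
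\end{proposition}

\begin{proof}
In $(i)$ all the distances lie in $D$ or exceed $L+3$, and the claim follows from \eqref{eq:ab}. We prove $(ii)$.

\medskip
{\bf Step 1.} {\it Removal of particles.}
By Lemma \ref{lem:prune} we remove particles, lowering $\F$ by at least $1$ each time, until every distance $r\le L+2$ has $V(r)<H$. These distances are then within $\eta$ of $D$, and each particle interacts with at most $C_0$ others. Being at distance at most $2$ is now an equivalence relation. For $\eta$ small, no class has more than $k$ particles, by compactness and Lemma \ref{lem:clique}. Removing a class of $j<k$ particles lowers $\F$ by at least
\[
e_0j-\tfrac12Bj(j-1)-C_0\bar bj\ge j\big(\tfrac12B-C_0\bar b\big)=j.
\]
We remove all such classes and let $Y$ index the remaining ones.

\medskip
{\bf Step 2.} {\it The remaining classes are molecules.}
Let $s_x$ be the sum of $\dist(r,D)$ over the distances $r$ within the class $x$. By compactness, for $\eta$ small the class is near a congruent copy of some molecule $p_{a_x}$, and its distances lie in the corresponding wells. The distances determine an affinely spanning configuration up to isometry, in a locally Lipschitz way. We can thus choose $h_x$ with $\eps_x\le Cs_x$, where $C$ does not depend on $M'$.

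If $x$ and $y$ are close, all the distances between their particles are at most $L+2$, and so within $\eta$ of $D_1$. Let $s_{xy}$ be the sum of their deviations from $D$. The same argument, with Lemma \ref{lem:pair}, shows that the two classes are near a pair of molecules from $\B$ and that $\delta_{xy}\le C(s_x+s_y+s_{xy})$. In particular $Y$ is admissible.

\medskip
{\bf Step 3.} {\it The energy.}
A class contributes $\alpha(a_x)+M's_x$ to $\F$, and a close pair contributes $-\beta_{xy}+M's_{xy}$. The other pairs of classes contribute a nonnegative amount, since their particles are at distance at least $L-2$. Each class is close to at most $C_0$ others. So \eqref{eq:sim} follows from \eqref{eq:ab} when $M'$ is large.
\end{proof}

\subsection{An isoperimetric inequality for assemblies}

In this subsection $Y$ is finite, nonempty and admissible, and the constants $C$ do not depend on $Y$ or $M$. For $R\in O(d)$ let $\phi_R:=\phi\circ R^{-1}$, whose Wulff shape is $RK$, and let $d_x(R):=\dist(R_x,R\Gamma)$. We first close the gaps between bonded tiles.

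\begin{lemma}\label{lem:BV}
There is a compactly supported $u\in BV(\R^d;\Z)$ with $\|u-\sum_x\1_{T_x}\|_{L^1}\le C\Delta(Y)$ such that, for $U_j:=\{u\ge j\}$ and all $R\in O(d)$,
\begin{multline}\label{eq:BV}
d|Y|^\theta-C\Delta(Y)\le d\sum_{j\ge1}|U_j|^\theta\le\sum_{j\ge1}P_{\phi_R}(U_j)\\
\le\sum_x\sigma_x\big(1+Cd_x(R)\big)+C\Delta(Y).
\end{multline}
\end{lemma}

\begin{proof}
We regard the $T_x$ as positively oriented $d$-chains. In a bond $\{x,y\}$ the two facets have opposite orientations, and their corresponding vertices are at distance at most $C\delta_{xy}$. The straight homotopy between them is an integral $d$-chain of mass at most $C\delta_{xy}$. Its boundary cancels the two facets and leaves a lateral part of mass at most $C\delta_{xy}$. Let $u$ be the multiplicity function of the sum of the tiles and of these chains. The boundary of this sum consists of the free facets and of a remainder of mass at most $C\Delta(Y)$.

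Since $\phi$ is Lipschitz and $\Gamma$-invariant, the free facets of $T_x$ have $\phi_R$-area at most $\sigma_x(1+Cd_x(R))$. The last inequality in \eqref{eq:BV} follows from the subadditivity of $\phi_R$ and the coarea formula. The middle one is Wulff's inequality. For the first one we use
\[
\sum_{j\ge1}|U_j|^\theta\ge\Big(\int u_+\Big)^\theta\ge\big(|Y|-C\Delta(Y)\big)_+^\theta\ge|Y|^\theta-C|Y|^{\theta-1}\Delta(Y)
\]
and the fact that $|Y|$ is at least the volume of the smallest tile.
\end{proof}

To remove the terms $d_x(R)$ we need a trace inequality on the graph of bonds. This fails for general assemblies, but it holds up to an error given by the isoperimetric deficit, and this is enough.

\begin{proposition}\label{prop:iso}
If $M$ is large enough, then $\mathfrak d:=\F_M(Y)-d|Y|^\theta\ge0$ for all $Y$. Moreover there is $R\in O(d)$ such that
\begin{equation}\label{eq:iso}
\Delta(Y)+|Y|^{-\frac1d}\sum_x|T_x|\,d_x(R)\le C\mathfrak d,\qquad \sum_{j\ge1}P_{\phi_R}(U_j)\le d|Y|^\theta+C\mathfrak d.
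\end{equation}
\end{proposition}

\begin{proof}
Let $c_*$ be the minimum of $d$ and $\inf_Y\F_M(Y)/|Y|^\theta$. Since $d_x(R)$ is bounded, \eqref{eq:BV} shows that $c_*\ge1/C$ for all $M\ge1$. We work with $\mathfrak d_*:=\F_M(Y)-c_*|Y|^\theta\ge0$.

\medskip
{\bf Step 1.} {\it Cutting the assembly.}
Let $Z\subset Y$ satisfy $|Z|\le|Y|/2$, and let $\cut(Z)$ be the number of bonds between $Z$ and $Y\setminus Z$. Both parts are admissible, and
\begin{equation}\label{eq:cut}
\F_M(Z)+\F_M(Y\setminus Z)\le\F_M(Y)+C\cut(Z).
\end{equation}
By concavity, $|Z|^\theta+|Y\setminus Z|^\theta-|Y|^\theta\ge(2-2^\theta)|Z|^\theta$. Using the definition of $c_*$ for both parts in \eqref{eq:cut}, we get $|Z|^\theta\le C(\mathfrak d_*+\cut(Z))$. Using it for $Y\setminus Z$ only, we get
\[
\sum_{x\in Z}\sigma_x\le\F_M(Z)\le\mathfrak d_*+c_*|Z|^\theta+C\cut(Z),
\]
where $\sigma_x$ is computed in $Y$. Therefore the weights $m_x:=\sigma_x+|Y|^{-1/d}|T_x|$ satisfy
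\begin{equation}\label{eq:trace}
\sum_{x\in Z}m_x\le C\big(\mathfrak d_*+\cut(Z)\big).
\end{equation}

{\bf Step 2.} {\it A common orientation.}
Embed the compact manifold $O(d)/\Gamma$ smoothly in a Euclidean space, and let $\xi_x$ be the image of $R_x\Gamma$. For bonded $x,y$ we have $|\xi_x-\xi_y|\le C\delta_{xy}$. Let $\bar\xi$ be the vector whose coordinates are medians of those of $\xi_x$ for the weights $|T_x|$. We apply \eqref{eq:trace} to the superlevel sets of each coordinate above its median and to the sublevel sets below it. Integrating over the levels, which range in a bounded interval, gives
\[
\sum_xm_x|\xi_x-\bar\xi|\le C\big(\mathfrak d_*+\Delta(Y)\big).
\]
Let $R\Gamma$ be a point of the manifold nearest to $\bar\xi$. The embedding is bi-Lipschitz, so $d_x(R)\le C|\xi_x-\bar\xi|$ and
\begin{equation}\label{eq:orient}
\sum_xm_xd_x(R)\le C\big(\mathfrak d_*+\Delta(Y)\big).
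\end{equation}

{\bf Step 3.} {\it Conclusion.}
Inserting \eqref{eq:orient} in \eqref{eq:BV}, and recalling that $\sum_x\sigma_x=c_*|Y|^\theta+\mathfrak d_*-M\Delta(Y)$, we obtain
\[
(d-c_*)|Y|^\theta+(M-C)\Delta(Y)\le C\mathfrak d_*.
\]
Take $M\ge C+1$. If $c_*<d$, there are assemblies with $\mathfrak d_*/|Y|^\theta$ arbitrarily small, which contradicts this inequality. Hence $c_*=d$, $\mathfrak d_*=\mathfrak d$ and $\Delta(Y)\le C\mathfrak d$. Now \eqref{eq:iso} follows from \eqref{eq:orient} and \eqref{eq:BV}.
\end{proof}

From now on $M$ is fixed by Proposition \ref{prop:iso} and $M'$ by Proposition \ref{prop:sim}.

\subsection{Local structure and density}

Let $X$ and $Y$ be as in Proposition \ref{prop:sim}$(ii)$. We call $x\in Y$ {\bf $(r,\eps)$-good} if there is an isometry $h\in h_x\mathbb G$ with the following two properties. In $B_r(c_x)$, the configuration $X$ is $\eps$-close to $hQ$. In the same ball, the centres of $Y$ are $\eps$-close to the centres of the tiles of $h\A$, by a bijection that preserves types.

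\begin{lemma}\label{lem:good}
All but $C(r,\eps)\F(X)$ elements of $Y$ are $(r,\eps)$-good.
\end{lemma}

\begin{proof}
Fix $j$. By \eqref{eq:sim} and the separation of the centres, all but $C(j)\F(X)$ elements $x$ have the following property: within distance $j$ of $c_x$ there is no removed particle and no tile with a free facet, and all the numbers $\eps_y$ and $\delta_{yz}$ are at most $1/j$. It suffices to show that for large $j$ such an $x$ is good.

Otherwise take counterexamples with $j\to\infty$, normalized by $h_x=\mathrm{id}$. Along a subsequence they converge locally to an infinite assembly with no free facet, in which every pair at distance less than $L$ belongs exactly to $\B$. The particles converge to its molecules. Its tiles do not overlap. The union of the tiles in one component of the graph of bonds is closed and has its boundary in the $(d-2)$-skeleton, so it is all of $\R^d$. Thus there is only one component, and $h_y\in\mathbb G$ for all $y$.

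By the definition of $\B$, the patches $h_y\Pi_{a_y}$, defined on the balls $B_{L/2}(c_y)$, agree on the overlaps. Every ball of radius $r_*$ lies in one of these balls. Hence the patches define a family of marked hyperplanes to which Proposition \ref{prop:rules} applies, and the limit assembly consists of the tiles of this family with their types. On any ball it therefore agrees with a translate of the assembly of all the tiles of $\A$. This contradicts the choice of the counterexamples.
\end{proof}

The tiles have different volumes, so we still have to compare $|Y|$ with $N$.

\begin{lemma}\label{lem:density}
Let $X_N$ have $N$ particles and satisfy $\F(X_N)=o(N)$, and let $Y_N$ be the associated assemblies. For every bounded Lipschitz function $f$,
\begin{equation}\label{eq:density}
\sum_{x\in Y_N}f\big(N^{-1/d}c_x\big)\big(1-\rho|T_x|\big)=o(N).
\end{equation}
In particular $|Y_N|=N/(k\rho)+o(N)$.
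\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be a smooth radial function with integral $1$ supported in $B_1(0)$, and let $\zeta_r:=r^{-d}\zeta(\cdot/r)$. Given $\eps'>0$, take $r$ large and then $\eps$ small. By the uniform density of the tiles of $\A$, every $(2r,\eps)$-good $x$ satisfies
\[
\Big|\sum_y\zeta_r(c_x-c_y)-\rho\Big|\le\eps',\qquad\Big|\sum_y|T_y|\zeta_r(c_x-c_y)-1\Big|\le\eps'.
\]
For the other $o(N)$ elements the two sums are bounded. Write $f_x:=f(N^{-1/d}c_x)$, and note that $f_x-f_y=O(rN^{-1/d})$ when $|c_x-c_y|\le r$. Consider $\sum_{x,y}f_x|T_y|\zeta_r(c_x-c_y)$. Summing first in $y$ gives $\sum_xf_x$, and summing first in $x$ gives $\rho\sum_yf_y|T_y|$, in both cases up to $O(\eps'N)+o(N)$. This proves \eqref{eq:density}. The last claim follows by taking $f=1$, since $k\#Y_N=N-o(N)$ by \eqref{eq:sim}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:qc}}

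Set $e_1:=d(k\rho)^{-\theta}$.

\medskip
{\bf Step 1.} {\it Upper bound.}
For an integer $m$, move each facet hyperplane of $mK$ outwards to the nearest parallel hyperplane of $\A$. We obtain a convex union of tiles $K_m$ with $mK\subset K_m\subset(m+C)K$. It contains $\rho m^d(1+o(1))$ tiles. By the monotonicity of $P_\phi$ on convex sets, $P_\phi(K_m)\le d(m+C)^{d-1}$.

Take the largest $m$ for which the molecules of $K_m$ use at most $N$ particles, so that $N'=o(N)$ particles are left. With these we form a copy of the molecules of the $\lfloor N'/k\rfloor$ tiles nearest to the origin, and we place it far away. The last few particles are left isolated. By Proposition \ref{prop:sim}$(i)$ the resulting configuration satisfies
\[
\F\le d(m+C)^{d-1}+C\big((N')^\theta+1\big)=e_1N^\theta+o(N^\theta).
\]

{\bf Step 2.} {\it Lower bound.}
Let $X_N$ be as in the statement. By Step 1, $\F(X_N)\le e_1N^\theta+o(N^\theta)$. By \eqref{eq:sim}, Proposition \ref{prop:iso} and Lemma \ref{lem:density},
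\[
\F(X_N)\ge d|Y_N|^\theta+\mathfrak d_N=e_1N^\theta+o(N^\theta)+\mathfrak d_N,\qquad \mathfrak d_N\ge0.
\]
This proves \eqref{eq:expansion} and shows that $\mathfrak d_N=o(N^\theta)$.

\medskip
{\bf Step 3.} {\it The shape.}
Rotate $X_N$ so that $R=\mathrm{id}$ in Proposition \ref{prop:iso}, and put $v_j:=|U_j|/|Y_N|$. By \eqref{eq:iso} and Lemma \ref{lem:BV} we have $\sum_jv_j^\theta\le1+o(1)$ and $\sum_jv_j\ge1-o(1)$. Since $\sum_jv_j\le v_1^{1/d}\sum_jv_j^\theta$, it follows that $v_1\to1$ and $\sum_{j\ge2}v_j\to0$. Moreover $P_\phi(U_1)/|U_1|^\theta\to d$ and $\int u_-=o(N)$. By the stability of Wulff's inequality, after a translation,
\[
\Big\|\sum_x\1_{T_x}-\1_{(N/k\rho)^{1/d}K}\Big\|_{L^1}=o(N).
\]
Together with \eqref{eq:density}, this shows that $\mu_N(X_N)$ converges weakly to the density $k\rho$ on $(k\rho)^{-1/d}K$.

\medskip
{\bf Step 4.} {\it The microscopic structure.}
By Lemma \ref{lem:good}, all but $o(N)$ elements of $Y_N$ are good, for any fixed parameters. By \eqref{eq:iso} we have $\sum_xd_x(\mathrm{id})=o(N)$, so for all but $o(N)$ of them $R_x$ is as close to $\Gamma$ as we wish. Since $Q$ is $\Gamma$-symmetric, this gives $(ii)$. Finally, we dilate space by the factor $(k\rho)^{1/d}$. Then $Q$ has density $1$ and Step 3 becomes $(i)$.
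\hfill$\square$

\section{Final remarks}\label{sec:final}

\subsection{Realistic potentials}
The potentials in both theorems are designed for the purpose, and they have many narrow wells. Our results say nothing about the ground states of the Lennard-Jones potential. They show that smoothness, isotropy, finite range and a repulsive core do not imply any order in the ground states, nor the existence, convexity or regularity of a limit shape. Any general theorem in this direction needs hypotheses of another kind, such as a bound on the oscillations of $V$.

\subsection{Stability under perturbations}
By Theorem \ref{thm:main}, every behaviour of the ground states occurs arbitrarily close to one smooth potential $V_*$. Whether a generic smooth potential has a limit shape remains open. Theorem \ref{thm:qc} is stable with respect to the configuration, but we do not claim that it is stable under arbitrary perturbations of $V$. One-sided changes are allowed: the proof applies to any $\widetilde V\ge V$ that agrees with $V$ on $D\cup[L+3,\infty)$. For example, one may add a hard core.

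\subsection{Smooth wells with positive surface tension}
The corners of the wells in \eqref{eq:V} make the cost of a misfit linear, and Proposition \ref{prop:iso} uses this to absorb the changes of orientation. For finitely many smooth wells the cost is quadratic, and dislocations have to be taken into account. We expect Theorem \ref{thm:qc} to remain true for stiff wells, but our argument does not cover this case.

\end{document}
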